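\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newcommand{\Av}{\operatorname{Av}}
\newcommand{\mmp}{\operatorname{mmp}}

\begin{document}
\begin{center}
{\large\bf A Short Proof of the Wilf Classification of Length-Three Patterns
Paired with Flat POPs}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent\textbf{Abstract.}
The six patterns of length three have the same avoidance sequence, but this
ceases to be true once a flat partially ordered pattern $P_{\ell,x}$ is
forbidden as well. Cao, Kitaev and Wu showed that the $6\ell$ resulting pairs
fall into $2\ell-1$ Wilf equivalence classes when $\ell\ge4$, and into four
when $\ell=3$. Their proof passes through a Diophantine equation, which is
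solved using a computer search and explicit estimates for primes.

We give a short proof that needs neither. The generating functions involved
are rational, and we compare their poles. For the pattern $231$, a symmetric
transfer matrix forces all poles to be positive, and simple except possibly
at~$1$. For the pattern $213$, we find the denominator exactly, and it
violates these conditions whenever there is no equivalence. The Dyck path
encoding that we use also gives a brief bijective proof of the conjecture of
Qiu and Remmel that was settled in the same paper.

\section{Introduction}

Write $S_n$ for the set of permutations $\pi=\pi_1\cdots\pi_n$ of
$\{1,\dots,n\}$, and $\pi^r=\pi_n\cdots\pi_1$ for the reverse of $\pi$. We say
that $\pi$ \emph{avoids} a pattern $\tau\in S_k$ if no subsequence of $\pi$ is
in the same relative order as $\tau$. The members of $S_n$ avoiding all
patterns in a list $\mathcal P$ form the set $\Av_n(\mathcal P)$, of size
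$s_n(\mathcal P)$. Lists with the same sequence $(s_n)_{n\ge0}$ are called
\emph{Wilf-equivalent}.

For each $\tau\in S_3$, the number $s_n(\tau)$ is the Catalan number $C_n$.
Among the many bijections that explain this, surveyed by Claesson and Kitaev
\cite{CK}, are that of Simion and Schmidt \cite{SS} and Krattenthaler's
encodings by Dyck paths \cite{Kr}. Finer information is carried by
\emph{quadrant marked mesh patterns}, which constrain the numbers of larger
and smaller entries on each side of a given entry. These were studied by
Kitaev, Remmel and Tiefenbruck \cite{KRT1,KRT2} on $132$-avoiding
permutations, and by Qiu and Remmel \cite{QR} on $123$-avoiding ones.

Flat \emph{partially ordered patterns} (POPs), for which see \cite{Ki}, can be
described in these terms. For $\ell\ge3$ and $1\le x\le\ell$, a permutation
contains the flat POP $P_{\ell,x}$ if it has a subsequence of length $\ell$
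whose smallest term is the $x$-th. Let $L(i)$ and $R(i)$ be the numbers of
entries larger than the entry $i$ that lie to its left and to its right. For
$a,b\ge0$, call $i$ \emph{$(a,b)$-bad}, or just \emph{bad}, if $L(i)\ge a$ and
$R(i)\ge b$. Then $\pi$ avoids $P_{\ell,x}$ exactly when it has no bad entry
for
\begin{equation}\label{eq:ab}
a=x-1,\qquad b=\ell-x .
\end{equation}
Whenever $\ell$ and $x$ are in use, $a$ and $b$ have these values.

Reversal shows that $(\tau,P_{\ell,x})$ is Wilf-equivalent to its
\emph{reverse} $(\tau^r,P_{\ell,\ell+1-x})$, so we need only consider
$\tau\in\{213,231,321\}$. The following classification is the main result of
Cao, Kitaev and Wu \cite{CKW}.

\begin{thm}\label{thm:main}
For $\ell\ge4$, the $6\ell$ pairs $(\tau,P_{\ell,x})$ with $\tau\in S_3$ and
$1\le x\le\ell$ form exactly $2\ell-1$ Wilf equivalence classes. They are the
sets in Table~\ref{tab}, each enlarged by the reverses of its members. For
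$\ell=3$ the same description holds, except that $\mathcal A_{3,3}$ and
$\mathcal B_{3,2}$ merge, leaving four classes.
\end{thm}

\begin{table}[ht]
\centering\small
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|l|l|}
\hline
\textbf{Class} & \textbf{See}\\ \hline
$\mathcal E_\ell=\{(321,P_{\ell,1})\}$ & Proposition~\ref{prop:finite}\\ \hline
$\mathcal A_{\ell,2}=\{(321,P_{\ell,2}),(231,P_{\ell,2}),(231,P_{\ell,1}),(213,P_{\ell,\ell})\}$
 & Theorems~\ref{thm:turn}, \ref{thm:321}, \ref{thm:swap}\\ \hline
$\mathcal A_{\ell,x}=\{(321,P_{\ell,x}),(231,P_{\ell,x})\}$, \ $3\le x\le\ell$
 & Theorem~\ref{thm:321}, Proposition~\ref{prop:231}\\ \hline
$\mathcal B_{\ell,x}=\{(213,P_{\ell,x})\}$, \ $1\le x\le\ell-1$
 & Theorems~\ref{thm:213}, \ref{thm:cross}\\ \hline
\end{tabular}
\caption{The classification, up to reversal.}\label{tab}
\end{table}

The hard part is to separate the classes $\mathcal B$ from the classes
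$\mathcal A$. In \cite{CKW} this is done by comparing the counts at $n=\ell$,
which leads to the equation
$C_{x-1}C_{\ell-x}=\frac y\ell\binom{2\ell-y-1}{\ell-1}$. A computer search
covers $\ell\le3273$ and finds three sporadic solutions, which are treated
separately. Larger $\ell$ requires a second computation and theorems on primes
due to Dusart \cite{Du} and to Nair and Shorey \cite{NS}.

We compare the poles of the generating functions instead, and the equation
never arises. Recurrences for these functions are known
\cite{KRT1,KRT2,CKW}. Our contribution is to extract the information on poles
in Lemmas~\ref{lem:G} and~\ref{lem:F}, and to see that it separates the
classes for all $\ell$ at once. No result of \cite{CKW} is assumed. Apart from
$s_n(213)=C_n$, we rely only on the reflection principle for lattice paths and
the spectral theorem for real symmetric matrices.

Section~\ref{S2} gives the equivalences, and Section~\ref{S3} shows that there
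are no others. Section~\ref{S4}, which is not needed for
Theorem~\ref{thm:main}, reproves the second result of \cite{CKW}, a conjecture
of Qiu and Remmel, by a bijection.

\section{Bijections giving the Wilf equivalences}\label{S2}

The first equivalence is a symmetry, noted in \cite{KRT1}.

\begin{thm}\label{thm:turn}
The pair $(231,P_{\ell,1})$ is Wilf-equivalent to $(213,P_{\ell,\ell})$.
\end{thm}

\begin{proof}
Rotate the diagram $\{(p,\pi_p)\}$ counterclockwise by a quarter turn. This
sends $231$ to $213$, and the points above and to the right of a given point
to the points above and to the left of its image.
\end{proof}

For the other two equivalences we use Dyck paths. Let $\mathcal D_n$ be the
set of paths with $n$ up steps $U$ and $n$ down steps $D$ that start at height
$0$ and never go below it. Such a path is described by the numbers $y_i$ of up
steps preceding its $i$-th down step. These form an arbitrary sequence with
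\begin{equation}\label{eq:y}
y_1\le\dots\le y_n=n,\qquad y_i\ge i,
\end{equation}
and we put $y_0=0$. The $i$-th down step belongs to a \emph{peak} $UD$ exactly
when $y_i>y_{i-1}$. That peak has height $y_i-i+1$ and is followed by $n-y_i$
up steps. Call a peak \emph{$(a,b)$-bad} if its height exceeds $a$ and at
least $b$ up steps follow it.

Given $\pi\in S_n$, let $y_i$ be the largest position occupied by one of the
entries $1,\dots,i$. This sequence satisfies \eqref{eq:y}, and so defines a
path $w(\pi)\in\mathcal D_n$. Note that $y_i>y_{i-1}$ exactly when $i$ is a
\emph{right-to-left minimum}, that is, has no smaller entry to its right. The
encoding $w$ is classical \cite{SS,Kr}; see also \cite[Lemmas~3.4
and~3.5]{CKW}. We prove what we need about it.

\begin{lem}\label{lem:path}
Let $\tau\in\{231,321\}$ and $a,b\ge0$.
\begin{enumerate}
\item[(i)] The map $w$ is a bijection from $\Av_n(\tau)$ to $\mathcal D_n$.
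\item[(ii)] The bad right-to-left minima of $\pi$ correspond to the bad peaks
of $w(\pi)$.
\item[(iii)] Unless $\tau=321$ and $a=0$, every $\pi\in\Av_n(\tau)$ with a bad
entry has a bad right-to-left minimum.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Given a sequence \eqref{eq:y}, we build a permutation with this sequence
by placing $1,2,\dots,n$ in turn into $n$ vacant positions. If $y_i>y_{i-1}$,
then $i$ must go to position $y_i$, and it cannot be the ``$2$'' of a $231$ or
a $321$. If $y_i=y_{i-1}$, then position $y_i$ holds the rightmost entry
smaller than $i$, and $i$ may go to any of the $y_i-i+1\ge1$ vacant positions
to its left. All positions left vacant will receive larger entries. Hence $i$
is the ``$2$'' of no $321$ exactly when it takes the leftmost of these
positions, and of no $231$ exactly when it takes the rightmost. So precisely
one $\tau$-avoiding permutation has the given sequence.

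(ii) Once $i$ has been placed, there are $y_i-i$ vacant positions to the left
of position $y_i$ and $n-y_i$ to its right. A right-to-left minimum $i$ sits
at position $y_i$, and therefore
\begin{equation}\label{eq:LR}
L(i)=y_i-i,\qquad R(i)=n-y_i .
\end{equation}

(iii) If $\tau=321$, any other entry has $L(i)=0$, so it is not bad when
$a\ge1$. If $\tau=231$, no vacant position separates $i$ from position $y_i$,
so \eqref{eq:LR} holds for every entry. Thus, if $i$ is bad and
$y_i=y_{i-1}$, then $i-1$ is bad too. The smallest bad entry is therefore a
right-to-left minimum.
\end{proof}

An immediate consequence is the next theorem, which Qiu and Remmel \cite{QR}
also obtained by way of Dyck paths.

\begin{thm}\label{thm:321}
If $2\le x\le\ell$, then $(321,P_{\ell,x})$ is Wilf-equivalent to
$(231,P_{\ell,x})$.
\end{thm}

\begin{proof}
By Lemma~\ref{lem:path}, both are counted by the Dyck paths with no bad peak.
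\end{proof}

The last bijection is the path form of a map in the proof of
\cite[Theorem~3.6]{CKW}.

\begin{thm}\label{thm:swap}
The pair $(231,P_{\ell,1})$ is Wilf-equivalent to $(231,P_{\ell,2})$.
\end{thm}

\begin{proof}
For $n<\ell$ both counts are $C_n$. Let $n\ge\ell$ and $m=n-\ell+2$, and let
$u$ be the part of a path in $\mathcal D_n$ that precedes its $(m+1)$-st up
step. The path has no $(0,\ell-1)$-bad peak exactly when none of its first
$m-1$ up steps belongs to a peak, that is, when $u=U^mD^j$ with $0\le j\le m$.
It has no $(1,\ell-2)$-bad peak exactly when all peaks in $u$ have height $1$,
that is, when $u=(UD)^jU^{m-j}$ with $0\le j\le m$. Both prefixes end at
height $m-j$, so replacing one by the other is a bijection. Now apply
Lemma~\ref{lem:path}.
\end{proof}

\section{Non-Wilf-equivalence of the remaining pairs}\label{S3}

Two easy separations come first.

\begin{prop}\label{prop:finite}
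No other pair $(\tau,P_{\ell,x})$ with $\tau\in\{213,231,321\}$ is
Wilf-equivalent to $(321,P_{\ell,1})$.
\end{prop}

\begin{proof}
A $321$-avoiding permutation is the union of two increasing subsequences: its
right-to-left minima and its other entries. If it avoids $P_{\ell,1}$, both
are shorter than $\ell$, so $n\le2\ell-2$. Every other pair is avoided, for
all $n$, by $12\cdots n$ (if $x\ge2$) or by $n\cdots21$ (if $x=1$).
\end{proof}

\begin{prop}\label{prop:231}
The number $s_\ell(231,P_{\ell,x})$ is strictly increasing in $x$ for
$2\le x\le\ell$.
\end{prop}

\begin{proof}
A permutation of length $\ell$ contains $P_{\ell,x}$ exactly when its entry
$1$ is at position $x$, that is, when $y_1=x$. By Lemma~\ref{lem:path}(i), the
difference $C_\ell-s_\ell(231,P_{\ell,x})$ therefore counts the sequences
$x\le y_2\le\dots\le y_\ell=\ell$ with $y_i\ge i$. For $2\le x<\ell$,
replacing $x$ by $x+1$ admits no new sequence and excludes the sequence
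$y_i=\max(x,i)$.
\end{proof}

We now turn to poles. For $a,b\ge0$, let $G_{a,b}(t)$ and $F_{a,b}(t)$ be the
generating functions, by length, of the permutations that have no $(a,b)$-bad
entry and avoid $231$ and $213$, respectively. The empty permutation is
included, and a pole always means a pole in $\mathbb C$. The next proof uses
the classical transfer-matrix count of paths of bounded height (compare
\cite{BKR,Kr}).

\begin{lem}\label{lem:G}
The series $G_{a,b}$ is rational. Its poles are positive real numbers, and
every pole other than $t=1$ is simple.
\end{lem}

\begin{proof}
For $0\le h\le a$, let $W_h(t)$ count, by number of down steps, the paths from
height $0$ to height $h$ that stay between heights $0$ and $a$. The
coefficient of $t^j$ is $(M^{2j+h})_{0,h}$, where $M$ is the adjacency matrix
of the path graph on $\{0,\dots,a\}$. Since $M$ is real and symmetric, it is
diagonalizable with real eigenvalues $\lambda$. Hence
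\[
W_h(t)=\sum_\lambda\frac{c_{\lambda,h}}{1-\lambda^2t}
\]
for some constants $c_{\lambda,h}$, and all poles of $W_h$ are positive and
simple.

By Lemma~\ref{lem:path}, $G_{a,b}$ counts the Dyck paths with no bad peak by
number of up steps. Those of height at most $a$ contribute $W_0$. Every other
Dyck path factors uniquely as
\[
u\,U^mD\,v,\qquad m\ge1,
\]
where $u$ is one of the paths counted by $W_a$. The displayed peak is the
first of height greater than $a$, so there is no bad peak exactly when the
number $r$ of up steps in $v$ is less than $b$. The path $v$ runs from height
$a+m-1$ to height $0$ without going below $0$. By the reflection principle,
the number of choices for it is
\[
p_r(m)=\binom{a+m-1+2r}{r}-\binom{a+m-1+2r}{r-1},
\]
where the second term is $0$ if $r=0$. As $u$ has $a$ more up steps than down
steps,
\[
G_{a,b}=W_0+t^aW_a\sum_{r=0}^{b-1}t^r\sum_{m\ge1}p_r(m)\,t^m .
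\]
Each $p_r$ is a polynomial in $m$, so the double sum is a rational function
with no pole other than $t=1$. The lemma follows.
\end{proof}

For the pattern $213$ we can name the denominator. Put
\[
K=\sum_{r=0}^{b-1}C_rt^r,\qquad
\Delta=\begin{cases}1-tK&\text{if }a=0,\\ 1-t-tK&\text{if }a\ge1.\end{cases}
\]
The recurrence \eqref{eq:rec} below is the generating function form of
\cite[Lemma~3.8]{CKW}, and its case $a=0$ appears in \cite{KRT1}.

\begin{lem}\label{lem:F}
The series $F_{a,b}$ is rational, and its denominator in lowest terms is
$\Delta^{\max(a,1)}$.
\end{lem}

\begin{proof}
Fix $b$ and write $F_a=F_{a,b}$. The nonempty $213$-avoiding permutations are
the words $A1B$ in which $A$ and $B$ avoid $213$ and every entry of $A$
exceeds every entry of $B$. An entry of $A$ has the same values of $L$ and $R$
in $A1B$ as in $A$. For an entry of $B$, the value of $L$ grows by $|A|$ and
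that of $R$ is unchanged.

If $|B|<b$, then neither $1$ nor any entry of $B$ is bad, so the only
requirement is that $A$ have no bad entry. If $|B|\ge b$, then $1$ is bad
unless $r=|A|$ is less than $a$. When $r<a$, no entry of $A$ is bad, and the
requirement is that $B$ have no $(a-r,b)$-bad entry. Such $B$ with $|B|\ge b$
are counted by $F_{a-r}-K$, because permutations shorter than $b$ have no bad
entry. Thus
\begin{equation}\label{eq:rec}
F_a=1+tKF_a+\sum_{r=0}^{a-1}C_rt^{r+1}(F_{a-r}-K).
\end{equation}
For $a=0$ this gives $F_0=1/(1-tK)$, as required. For $a\ge1$, moving the
terms containing $F_a$ to the left gives
\[
\Delta F_a=\Delta+t+\sum_{r=1}^{a-1}C_rt^{r+1}(F_{a-r}-K),
\]
where $\Delta=1-t-tK$ does not depend on $a$. Let $N_a=\Delta^aF_a$, so that
$N_1=\Delta+t$. For $a\ge2$, multiply the last display by $\Delta^{a-1}$. By
induction $N_a$ is a polynomial, and only the term $r=1$ survives modulo
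$\Delta$, giving $N_a\equiv t^2N_{a-1}$. Hence
\[
N_a\equiv t^{2a-1}\pmod\Delta .
\]
Since $\Delta(0)=1$, the polynomials $N_a$ and $\Delta$ are coprime.
\end{proof}

From now on $a$ and $b$ are given by \eqref{eq:ab}. Then $\Delta$ is
nonconstant, $\Delta(0)=1$, and all its other coefficients are nonpositive, so
$\Delta'(t)<0$ for $t>0$. Consequently,
\begin{equation}\label{eq:root}
\Delta\text{ has exactly one positive root, and this root is simple.}
\end{equation}
Note also that $\deg\Delta=b$ when $b\ge1$.

\begin{thm}\label{thm:213}
No two of the pairs $(213,P_{\ell,x})$, $1\le x\le\ell$, are Wilf-equivalent.
\end{thm}

\begin{proof}
By Lemma~\ref{lem:F} and \eqref{eq:root}, $F_{a,b}$ has a unique positive
pole, of order $\max(a,1)$. This distinguishes all cases except $a=0$ and
$a=1$, whose denominators have the different degrees $\ell-1$ and $\ell-2$.
\end{proof}

\begin{thm}\label{thm:cross}
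Let $1\le x\le\ell-1$ and $(\ell,x)\ne(3,2)$. Then $(213,P_{\ell,x})$ is not
Wilf-equivalent to any pair $(231,P_{\ell,x'})$.
\end{thm}

\begin{proof}
If $b\ge2$, then $\Delta$ has degree at least $2$, so by \eqref{eq:root} it
has a root that is not a positive real number. By Lemma~\ref{lem:F}, this root
is a pole of $F_{a,b}$. If $b=1$, then $a=\ell-2\ge2$ and $\Delta=1-2t$, so
$F_{a,b}$ has a multiple pole at $t=1/2$. By Lemma~\ref{lem:G}, no series
$G_{a',b'}$ has a pole of either kind.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Theorems~\ref{thm:turn}, \ref{thm:321} and~\ref{thm:swap}, each set in
Table~\ref{tab} consists of Wilf-equivalent pairs. As representatives, take
\[
(321,P_{\ell,1}),\qquad (231,P_{\ell,x})\ \ (2\le x\le\ell),\qquad
(213,P_{\ell,x})\ \ (1\le x\le\ell-1).
\]
Propositions~\ref{prop:finite} and~\ref{prop:231} and Theorems~\ref{thm:213}
and~\ref{thm:cross} show that these $2\ell-1$ pairs are inequivalent, with one
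possible exception: $(213,P_{3,2})$ may be equivalent to one of the pairs
$(231,P_{3,x})$.

It is in fact equivalent to $(231,P_{3,3})$. By \eqref{eq:rec},
$F_{1,1}=1+t/(1-2t)$. The series $G_{2,0}$ counts Dyck paths of height at most
$2$. These are the concatenations of blocks $U(UD)^{j}D$ with $j\ge0$, so they
correspond to compositions, and there are $2^{n-1}$ of them for $n\ge1$. Hence
$F_{1,1}=G_{2,0}$, and $\ell=3$ has four classes.
\end{proof}

For example, one sporadic solution found in \cite{CKW} comes from the pairs
$(213,P_{5,3})$ and $(231,P_{5,4})$, whose counts agree for $n\le5$. Here they
are separated at sight: $F_{2,2}$ has denominator $(1-2t-t^2)^2$, and so has
the negative pole $-1-\sqrt2$.

\section{An equidistribution of quadrant marked mesh patterns}\label{S4}

Let $\mmp^{(a,b,\emptyset,0)}(\pi)$ be the number of entries of $\pi$ that
have at least $a$ larger entries to the right, at least $b$ larger entries to
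the left, and no smaller entry to the left. Put
\[
Q_{132}^{(a,b,\emptyset,0)}(t,q)=\sum_{n\ge0}t^n
\sum_{\pi\in\Av_n(132)}q^{\mmp^{(a,b,\emptyset,0)}(\pi)} .
\]
The identity below is \cite[Conjecture~1]{QR}, and it was proved in \cite{CKW}
by manipulating recurrences. We deduce it from a known bijection that turns
valleys into high peaks, namely rowmotion on the root poset of type~$A$
\cite{Pa,AE}. The case $k=1$ amounts to Deutsch's theorem \cite{De} that high
peaks and valleys are equidistributed.

\begin{thm}
The identity
$Q_{132}^{(0,k,\emptyset,0)}(t,q)=Q_{132}^{(1,k-1,\emptyset,0)}(t,q)$ holds
for each $k\ge1$.
\end{thm}

\begin{proof}
Reversal turns $\mmp^{(a,b,\emptyset,0)}$ on $\Av_n(132)$ into the number of
$(a,b)$-bad right-to-left minima on $\Av_n(231)$. By
Lemma~\ref{lem:path}(i) and~(ii), it suffices to show that the numbers of
$(0,k)$-bad peaks and of $(1,k-1)$-bad peaks are equidistributed on
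$\mathcal D_n$.

Label a peak $UD$ or a valley $DU$ by $(i,j)$ if it consists of the $i$-th
down step and the $j$-th up step. Call a peak \emph{high} if its height is at
least $2$, that is, if $i<j$. The labels of the valleys of a path form a set
$S=\{(i_1,j_1),\dots,(i_s,j_s)\}$ with
\[
i_1<\dots<i_s,\qquad j_1<\dots<j_s,\qquad 1\le i_p<j_p\le n,
\]
and so do the labels of its high peaks. Conversely, each such $S$ labels the
valleys of exactly one path $u\in\mathcal D_n$, and the high peaks of exactly
one path $u'\in\mathcal D_n$. Their sequences \eqref{eq:y} are
\[
y_i=\min\bigl(\{n\}\cup\{j_p-1:i_p\ge i\}\bigr),\qquad
y_i'=\max\bigl(\{i\}\cup\{j_p:i_p\le i\}\bigr).
\]
Thus $u\mapsto u'$ is a bijection of $\mathcal D_n$.

Match each peak of $u$ other than the last with the valley that follows it. If
that valley has label $(i,j)$, then the peak is followed by $n-j+1$ up steps.
The last peak is followed by none, so it is not $(0,k)$-bad. Hence the
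$(0,k)$-bad peaks of $u$ correspond to the labels $(i,j)\in S$ with
$n-j\ge k-1$. These are exactly the labels of the $(1,k-1)$-bad peaks of $u'$.
\end{proof}

\begin{thebibliography}{99}\small

\bibitem{AE} B.~Adenbaum and S.~Elizalde, Rowmotion on 321-avoiding
permutations, arXiv:2212.11347.

\bibitem{BKR} N.~G. de Bruijn, D.~E. Knuth and S.~O. Rice, The average height
of planted plane trees, in \emph{Graph Theory and Computing}, Academic Press,
1972, 15--22.

\bibitem{CKW} S.~Cao, S.~Kitaev and Y.~Wu, Wilf equivalence for length-three
patterns and flat POPs, and a conjecture of Qiu and Remmel, arXiv:2608.18461.

\bibitem{CK} A.~Claesson and S.~Kitaev, Classification of bijections between
321- and 132-avoiding permutations, \emph{S\'em. Lothar. Combin.} 60 (2008),
B60d.

\bibitem{De} E.~Deutsch, A bijection on Dyck paths and its consequences,
\emph{Discrete Math.} 179 (1998), 253--256.

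\bibitem{Du} P.~Dusart, \emph{Autour de la fonction qui compte le nombre de
nombres premiers}, PhD thesis, Universit\'e de Limoges, 1998.

\bibitem{Ki} S.~Kitaev, Introduction to partially ordered patterns,
\emph{Discrete Appl. Math.} 155 (2007), 929--944.

\bibitem{KRT1} S.~Kitaev, J.~Remmel and M.~Tiefenbruck, Quadrant marked mesh
patterns in 132-avoiding permutations I, arXiv:1201.6243.

\bibitem{KRT2} S.~Kitaev, J.~Remmel and M.~Tiefenbruck, Quadrant marked mesh
patterns in 132-avoiding permutations II, arXiv:1302.2274.

\bibitem{Kr} C.~Krattenthaler, Permutations with restricted patterns and Dyck
paths, \emph{Adv. in Appl. Math.} 27 (2001), 510--530.

\bibitem{NS} S.~G. Nair and T.~N. Shorey, Lower bounds for the greatest prime
factor of product of consecutive positive integers, \emph{J. Number Theory}
159 (2016), 307--328.

\bibitem{Pa} D.~I. Panyushev, On orbits of antichains of positive roots,
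\emph{European J. Combin.} 30 (2009), 586--594.

\bibitem{QR} D.~Qiu and J.~Remmel, Quadrant marked mesh patterns in
123-avoiding permutations, \emph{Discrete Math. Theor. Comput. Sci.} 19(2)
(2018), \#12.

\bibitem{SS} R.~Simion and F.~W. Schmidt, Restricted permutations,
\emph{European J. Combin.} 6 (1985), 383--406.

\end{thebibliography}
\end{document}
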